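\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[The Karcher mean of Banach spaces]{A Szeg\H{o} Formula for the Karcher Mean and the Karcher Mean of Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

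\begin{abstract}
We give an explicit formula for the Karcher mean: it is a Schur complement of a Toeplitz operator on the Hardy space of Walsh's Brownian motion. The formula yields the unique solution of the Karcher equation in any unital $C^*$-algebra, for strictly accretive as well as for positive invertible elements. We then extend the Karcher mean from Hilbertian norms to arbitrary equivalent norms on a complex Banach space, with Calder\'on's interpolation in place of the geometric mean of two operators. The Karcher equation is solvable on every Banach space. On every superreflexive space, and on every reflexive space with the approximation property, the solution is unique, self-dual, and obeys the law of large numbers. This gives a complex interpolation method for any number of Banach spaces that does not depend on how they are arranged.
\end{abstract}

\maketitle

\section{Introduction}
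Of the many geometric means proposed for positive invertible operators $a_1,\ldots,a_n$ with weights $w_1,\ldots,w_n$, the one that has prevailed is the Karcher mean, the solution $x$ of
\begin{equation}\label{E:classical}
\sum_{j=1}^n w_j\log(x^{-1/2}a_jx^{-1/2})=0.
\end{equation}
For matrices this is the equation of a Riemannian center of mass \cite{Ka}. J.~Lawson and Y.~Lim \cite{LL14} solved it for operators on a Hilbert space by a limit of power means. It was then solved in all unital $C^*$-algebras, and for all integrable measures, by Lim and M.~P\'alfia \cite{LP} with nonlinear semigroups and by Lawson \cite{La} with analytic continuation. In each case the mean is reached indirectly.

A positive invertible operator is the same thing as an equivalent Hilbertian norm, and the mean of two operators is a special case of Calder\'on's complex interpolation \cite{Ca}. The two-variable mean therefore makes sense for all Banach space norms. For three or more spaces the standard complex method \cite{CCRSW} distributes them over arcs of a circle. It has a good duality theory, but M.~Cwikel and S.~Janson \cite{CJ} found that the outcome depends on the arrangement of the arcs; see also \cite{Qi}. Thus interpolation theory has a formula that lacks symmetry, while the theory of means has a symmetric mean that lacks such a formula and is confined to Hilbert space.

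This paper removes both defects by replacing the circle with the path space of Walsh's Brownian motion on a star with $n$ rays. That space carries a Hardy algebra $H^\infty$ and a random ray $J$ with distribution $(w_1,\ldots,w_n)$. We show that the Karcher mean of equivalent norms $p_1,\ldots,p_n$ on a Banach space $E$ is the Szeg\H{o} infimum
\begin{equation}\label{E:main}
\Lambda(x)=\inf\{\esssup p_J(F):\ F\in H^\infty\otimes E,\ \Ex F=x\}.
\end{equation}
For Hilbertian norms this is exactly the solution of (\ref{E:classical}). For general norms it solves a Karcher equation that is stated in terms of Calder\'on's method alone.

The closest earlier results concern Hilbert spaces or finite dimensions. Y.~Nakagawa \cite{Na} has shown that every multivariable operator mean is a compressed harmonic mean with suitable operator weights, and has characterized the representing measures of the Karcher mean. Our formula exhibits the weights. P.~Roy \cite{Ro} has shown that matrix means respecting order, direct sums and tensor products, the Karcher mean among them, are limits of circle interpolations. The formula here involves no limit. The view of Calder\'on's curves as geodesics in a space of finite-dimensional norms is due to S.~Semmes \cite{Se}. In infinite dimensions there is no Riemannian metric to work with, and our arguments use none.

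Section 2 formulates the Karcher equation for norms, and Section 3 solves it for every integrable measure on the norms of any Banach space. Section 4 introduces the Hardy space. In Section 5 we prove the explicit formula in unital $C^*$-algebras, which gives existence and uniqueness for all strictly accretive tuples (Theorem \ref{T:cstar}). Section 6 contains the main theorem (Theorem \ref{T:main}): formula (\ref{E:main}) holds on every Banach space, and uniqueness and self-duality hold on a class that includes all superreflexive spaces and all reflexive spaces with the approximation property. We have not been able to decide uniqueness on an arbitrary Banach space. In Section 7 we show that repeated Calder\'on interpolation along an ergodic sequence of norms converges to the Karcher mean, which extends the laws of large numbers of \cite{St,LP20} from positive operators to Banach norms. Section 8 lists the properties of the mean and characterizes it among interpolation methods. An approximation lemma, which rests on Pisier's theorem on holomorphic semigroups, is proved in the appendix.

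\section{Preliminaries}
All Banach spaces are complex. Let $\N=\N(E)$ be the cone of equivalent norms on a Banach space $E$, with the pointwise order and the Thompson metric
$$d(p,q)=\sup_{x\ne0}|\log p(x)-\log q(x)|.$$
Passing to the dual norm $p^*$ is an order-reversing isometry of $\N(E)$ into $\N(E^*)$. As in \cite{LL17,La}, $\Pro^1(\N)$ denotes the Borel probability measures that have finite first moment and are concentrated on a separable set, and $d_w$ is the Wasserstein metric. The finitely supported measures are dense in $\Pro^1(\N)$. We write $\mu^*$ for the pushforward of $\mu$ under $p\mapsto p^*$, and $\mu|_V$ for its pushforward under restriction to a subspace $V$.

Let $\mathcal{F}(E)$ consist of the finite sums $f=\sum\varphi_kx_k$, where $x_k\in E$ and $\varphi_k$ is bounded and continuous on the strip $0\le\re z\le1$ and holomorphic inside it. Put $\|f\|_{p,q}=\sup_{s\in\mathbb{R}}\max\{p(f(is)),q(f(1+is))\}$. Calder\'on's interpolation norm is
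$$(p\#_tq)(x)=\inf\{\|f\|_{p,q}: f\in\mathcal{F}(E),\ f(t)=x\},\qquad 0<t<1,$$
and we set $p\#_0q=p$, $p\#_1q=q$. The following are the interpolation, reiteration and duality theorems for equivalent norms; see \cite{Ca}, \cite[Chapter 4]{BL}, and for (3) also \cite{Be}.

\begin{proposition}\label{P:cal}
Let $p,q\in\N(E)$ and $r,s,t\in[0,1]$. Then $p\#_tp=p$, and:
\begin{enumerate}
\item if $\Phi:E\to E'$ is linear, $p'\circ\Phi\le\alpha p$ and $q'\circ\Phi\le\beta q$, then $(p'\#_tq')\circ\Phi\le\alpha^{1-t}\beta^t\,(p\#_tq)$;
\item $(p\#_rq)\#_s(p\#_tq)=p\#_{(1-s)r+st}\,q$;
\item $(p\#_tq)^*=p^*\#_tq^*$.
\end{enumerate}
\end{proposition}

By (1) the operation $\#_t$ is monotone and jointly homogeneous, satisfies $p\#_tq\le p^{1-t}q^t$, and
\begin{equation}\label{E:conical}
d(p\#_tq,p'\#_tq')\le(1-t)d(p,p')+t\,d(q,q').
\end{equation}
With (2) it follows that $t\mapsto\log(p\#_tq)(x)$ is convex for $x\neq0$. Call $g\in\mathcal{F}(E^*)$ a \emph{test function} for $(p,q)$ if $\|g\|_{p^*,q^*}\le1$. By (3), test functions satisfy
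\begin{equation}\label{E:test}
|g(z)(x)|\le(p\#_{\re z}\,q)(x),\qquad \sup_g|g(t)(x)|=(p\#_tq)(x)\quad(0<t<1).
\end{equation}
For fixed $t$ and $x$ in a finite-dimensional subspace, a countable family of test functions suffices in the supremum.

For $x\ne0$ we define the initial velocity of the curve from $p$ to $q$ by
$$\log_pq\,(x)=\lim_{t\downarrow0}\frac1t\log\frac{(p\#_tq)(x)}{p(x)}.$$
The expression under the limit increases with $t$, and its modulus is at most $d(p,q)$.

\begin{definition}\label{D:karcher}
A norm $p\in\N$ is a \emph{subsolution} for $\mu\in\Pro^1(\N)$ if $\int\log_pq\,(x)\,d\mu(q)\ge0$ for all $x\ne0$. It is a \emph{solution of the Karcher equation} for $\mu$ if $p$ is a subsolution for $\mu$ and $p^*$ is a subsolution for $\mu^*$.
\end{definition}

By monotonicity in $t$ and dominated convergence, $p$ is a subsolution if and only if
\begin{equation}\label{E:sub}
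\log p(x)\le\int\log(p\#_tq)(x)\,d\mu(q)\qquad(x\ne0)
\end{equation}
for all $t\in(0,1]$, or equivalently for all sufficiently small $t>0$.

\begin{example}\label{Ex:hilbert}
For a positive invertible operator $a$ on a Hilbert space let $p_a(v)=\langle av,v\rangle^{1/2}$. Then $p_x\#_tp_a$ is the norm belonging to $x^{1/2}(x^{-1/2}ax^{-1/2})^tx^{1/2}$ (see, e.g., \cite{BR}), so
$$\log_{p_x}p_a\,(v)=\frac{\langle\log(x^{-1/2}ax^{-1/2})\,x^{1/2}v,x^{1/2}v\rangle}{2\langle xv,v\rangle}.$$
Duality inverts $x$ and $a$, which changes the sign of the logarithm. The two conditions of Definition \ref{D:karcher} therefore say that the left side of (\ref{E:classical}) is $\ge0$ and $\le0$.

The formulation by two inequalities is needed because general norms have corners. On $\mathbb{C}^2$ the midpoint of the norms $p_\pm(x)=\max\{e^{\pm1}|x_1|,e^{\mp1}|x_2|\}$ is the maximum norm $p$, and both $\log_pp_\pm$ take the value $1$ at $(1,1)$.
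\end{example}

\section{The Karcher Equation for Norms: Existence}
In this section $E$ is any Banach space. We use Perron's method. For positive matrices, the maximality of the Karcher mean among subsolutions is a form of Yamazaki's inequality \cite{Ya}.

\begin{lemma}\label{L:largest}
Each $\mu\in\Pro^1(\N)$ has a largest subsolution $\Lambda(\mu)$. Moreover $\Lambda(\delta_q)=q$ and $d(\Lambda(\mu),\Lambda(\nu))\le d_w(\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $p$ be a subsolution for $\mu$ and let $\ve=d_w(\mu,\nu)$. By (\ref{E:conical}) the function $q\mapsto\log(p\#_tq)(x)$ is $t$-Lipschitz, so
$$\int\log((e^{-\ve}p)\#_tq)(x)\,d\nu\ge-(1-t)\ve-t\ve+\int\log(p\#_tq)(x)\,d\mu\ge\log p(x)-\ve.$$
Thus $e^{-\ve}p$ is a subsolution for $\nu$. Since $q$ is a subsolution for $\delta_q$, every measure has subsolutions.

By (\ref{E:sub}) with $t=1$, all subsolutions for $\mu$ are bounded by $\exp\int\log q\,d\mu(q)$. Their supremum is therefore an equivalent norm, and it satisfies (\ref{E:sub}) by monotonicity of $\#_t$. The bound gives $\Lambda(\delta_q)=q$, and the first paragraph gives the last assertion.
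\end{proof}

Let $p\#_t\mu$ denote the pushforward of $\mu$ under $q\mapsto p\#_tq$.

\begin{lemma}\label{L:reit}
If $p=\Lambda(\mu)$ and $0<t\le1$, then $\Lambda(p\#_t\mu)=p$.
\end{lemma}

\begin{proof}
Put $r=\Lambda(p\#_t\mu)$. Since $p\#_s(p\#_tq)=p\#_{st}q$, the norm $p$ is a subsolution for $p\#_t\mu$, so $p\le r$. Hence $r\#_s(p\#_tq)\le r\#_s(r\#_tq)=r\#_{st}q$. It follows that $r$ is a subsolution for $\mu$, so $r\le p$.
\end{proof}

\begin{lemma}\label{L:functional}
For $0\ne y\in E^*$ we have $\log\Lambda(\mu)^*(y)\le\int\log q^*(y)\,d\mu(q)$.
\end{lemma}

\begin{proof}
Write the right side as $-\log c$, and put $p=\max\{\Lambda(\mu),c|y|\}\in\N$. Proposition \ref{P:cal}(1), applied to $y:E\to\mathbb{C}$, gives
$$|y(x)|\le c^{t-1}q^*(y)^t\,(p\#_tq)(x).$$
Taking logarithms and integrating, we see that $\int\log(p\#_tq)(x)\,d\mu\ge\log(c|y(x)|)$. By monotonicity the integral is also at least $\log\Lambda(\mu)(x)$. So $p$ is a subsolution, and hence $c|y|\le\Lambda(\mu)$.
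\end{proof}

\begin{theorem}\label{T:exist}
On every Banach space, $\Lambda:\Pro^1(\N)\to\N$ is a contractive barycentric map, and $\Lambda(\mu)$ is the largest solution of the Karcher equation for $\mu$.
\end{theorem}

\begin{proof}
Let $p=\Lambda(\mu)$. Apply Lemma \ref{L:functional} to $p\#_t\mu$. By Lemma \ref{L:reit} and Proposition \ref{P:cal}(3), it states that $\log p^*(y)\le\int\log(p^*\#_tq^*)(y)\,d\mu(q)$. Thus $p^*$ is a subsolution for $\mu^*$. The rest is Lemma \ref{L:largest}.
\end{proof}

We call $\Lambda(\mu)$ the \emph{Karcher mean} of $\mu$.

\section{The Hardy space of Walsh's Brownian motion}
Fix weights $w_1,\ldots,w_n>0$ with sum $1$. Let $W$ be Walsh's Brownian motion with these weights on a star of $n$ half-lines, started at the vertex. Let $R_t$ be its distance from the vertex and $J_t$ the index of its ray, with $J_t=1$ at the vertex. Put $R^j_t=R_t1_{\{J_t=j\}}$. We use the following facts from \cite{BPY}.
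\begin{itemize}
\item[(W1)] There are a real Brownian motion $\beta$ and a continuous increasing process $L$, the local time, such that
$$R^j_t=\int_0^t1_{\{J_s=j\}}\,d\beta_s+w_jL_t.$$
The measure $dL$ is carried by $\{t:R_t=0\}$, a set of Lebesgue measure zero.
\item[(W2)] $W$ is a strong Markov process. Started at the vertex, it first reaches a given distance on the $j$-th ray with probability $w_j$.
\item[(W3)] Every square-integrable functional of $W$ is a constant plus a stochastic integral with respect to $\beta$.
\end{itemize}
In (W3) the integrand is adapted to $W$, not merely to $\beta$. Indeed, for $n\ge3$ the filtration of $W$ is not a Brownian filtration \cite{Ts}.

Let $\gamma$ be an independent real Brownian motion and $(\mathcal{G}_t)$ the completed filtration of $(W,\gamma)$. We put $L^2=L^2(\mathcal{G}_\infty)$ and
$$Z=\beta+i\gamma,\qquad\tau=\inf\{t:R_t=1\},\qquad J=J_\tau.$$
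Following the construction of Varopoulos \cite{Va} for ordinary Brownian motion, let $H^2_0$ be the space of integrals $\int_0^\infty\xi\,dZ$ with $\xi$ predictable and $\Ex\int|\xi|^2dt<\infty$. Put $H^2=\mathbb{C}\oplus H_0^2$ and $H^\infty=H^2\cap L^\infty$.

\begin{lemma}\label{L:hardy}
\begin{enumerate}
\item $L^2$ is the orthogonal sum of $H^2$ and the complex conjugate of $H^2_0$.
\item $H^\infty$ is dense in $H^2$, and it is an algebra on which $\Ex$ is multiplicative.
\item For each real $u\in L^\infty$ there is $g\in H^\infty$ with $|g|=e^u$ and $\Ex g=e^{\Ex u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Products of a bounded functional of $W$ and a bounded functional of $\gamma$ span a dense subspace of $L^2$. By (W3) and It\^o's product rule, every element of $L^2$ is therefore a constant plus an integral
$$\int a\,d\beta+\int b\,d\gamma=\int\frac{a-ib}2\,dZ+\int\frac{a+ib}2\,d\bar Z.$$
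Since $[Z,Z]=0$, the last two terms are orthogonal, which proves (1). For the same reason the product of two bounded martingales driven by $Z$ is again a martingale driven by $Z$. Density in (2) follows by stopping. For (3), write $u=\Ex u+\re\int\xi\,dZ$ and put $g_t=\exp(\Ex u+\int_0^t\xi\,dZ)$. Then $|g_t|=\exp\Ex(u\,|\,\mathcal{G}_t)$ is bounded and $dg_t=g_t\xi_t\,dZ_t$, so $g=g_\infty$ is as required.
\end{proof}

\section{The explicit formula in unital $C^*$-algebras}
Let $\A$ be a unital $C^*$-algebra, represented faithfully and unitally on a Hilbert space $\Hi$, and let $\Omega$ be its cone of positive invertible elements. The set $\D=\{a\in\A:\re a\in\Omega\}$ of strictly accretive elements is an open convex cone. Its elements are invertible, and their inverses lie in $\D$. For $x,a\in\D$ and $\lambda\ge0$, the element $\lambda+x^{-1}a=x^{-1}(\lambda x+a)$ is invertible. So the principal logarithm of $x^{-1}a$ is defined and depends holomorphically on $(x,a)$. For $\Ba=(a_1,\ldots,a_n)\in\D^n$ we consider the equation
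\begin{equation}\label{E:accretive}
\sum_{j=1}^nw_j\log(x^{-1}a_j)=0,\qquad x\in\D.
\end{equation}
For positive elements it becomes (\ref{E:classical}) after conjugation by $x^{1/2}$.

Let $P$ be the orthogonal projection of $L^2$ onto $H^2$. The operators $Q_jf=P(1_{\{J=j\}}f)$ on $H^2$ are positive and sum to the identity. The Toeplitz operator with symbol $a_J$ is
$$T_{\Ba}=\sum_{j=1}^nQ_j\otimes a_j.$$
It is a strictly accretive element of the spatial tensor product $\mathcal{B}(H^2)\otimes\A$. Let $\iota v=1\otimes v$ embed $\Hi$ as the constant functions, so that $\iota^*=\Ex$. The map $T\mapsto\iota^*T\iota$ is unital and positive, and it carries $\mathcal{B}(H^2)\otimes\A$ into $\A$. Hence
\begin{equation}\label{E:formula}
\Lambda(\Ba)=\big(\iota^*T_{\Ba}^{-1}\iota\big)^{-1}
\end{equation}
defines a holomorphic map from $\D^n$ to $\D$.

\begin{lemma}\label{L:factor}
If $x\in\D$ satisfies (\ref{E:accretive}), then $x=\Lambda(\Ba)$.
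\end{lemma}

\begin{proof}
Put $b_j=\log(x^{-1}a_j)$ and $g_j(r)=xe^{rb_j}$. Then $g_j(0)=x$ and $g_j(1)=a_j$. For $0<r<1$ the integral formula for fractional powers gives, as in \cite{BKS},
$$g_j(r)=\frac{\sin\pi r}{\pi}\int_0^\infty\lambda^{r-1}(x^{-1}+\lambda a_j^{-1})^{-1}\,d\lambda\in\D.$$
By compactness there is $c>0$ with $\re g_j(r)\ge c$ for all $j$ and all $r\in[0,1]$.

All processes below are stopped at $\tau$. Let $b=b_{J_t}$ and
$$G_t=g_{J_t}(R_t)=x+\sum_j(g_j(R_t^j)-x).$$
By (W1) and It\^o's formula,
$$dG=Gb\,d\beta+\tfrac12Gb^2\,dt+x\Big(\sum_jw_jb_j\Big)dL.$$
The Karcher equation says precisely that the local time term vanishes.

Given $v\in\Hi$, let $F$ solve the linear stochastic differential equation $dF=-\frac12bF\,dZ$ with $F_0=v$. Its coefficient is bounded and predictable. Since $d[\beta,Z]=dt$,
$$d(GF)=GbF\,d\beta+\tfrac12Gb^2F\,dt-\tfrac12GbF\,dZ-\tfrac12Gb^2F\,dt=\tfrac12GbF\,d\bar Z.$$
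As $[\bar Z,\bar Z]=0$, the process $\re\langle GF,F\rangle$ is a local martingale. It dominates $c\|F\|^2$, so $c\,\Ex\|F_\sigma\|^2\le\re\langle xv,v\rangle$ for every stopping time $\sigma$. Thus $F$ and $GF$ are $L^2$-bounded martingales.

Consequently $F_\tau$ lies in the Hilbert tensor product of $H^2$ and $\Hi$ and has mean $v$, while $a_JF_\tau-xv$ is orthogonal to that space. This means $T_{\Ba}F_\tau=\iota xv$. Hence $\iota^*T_{\Ba}^{-1}\iota\,xv=\Ex F_\tau=v$ for all $v$.
\end{proof}

\begin{theorem}\label{T:cstar}
In every unital $C^*$-algebra and for every $\Ba\in\D^n$, the Karcher equation (\ref{E:accretive}) has exactly one solution in $\D$. It is given by (\ref{E:formula}) and is jointly holomorphic in $a_1,\ldots,a_n$. If $\Ba\in\Omega^n$, then $\Lambda(\Ba)\in\Omega$ and
\begin{equation}\label{E:shorted}
\langle\Lambda(\Ba)v,v\rangle=\inf\{\Ex\langle a_JF,F\rangle: F\in H^2\otimes\Hi,\ \Ex F=v\}.
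\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{L:factor}. For existence we pass from local to global by the identity theorem, as in \cite{La}. Let $K(x,\Ba)$ be the left side of (\ref{E:accretive}). It vanishes when all its arguments are $1$, and its derivative in $x$ at that point is $-\mathrm{id}$. By the implicit function theorem, (\ref{E:accretive}) is solvable for $\Ba$ near $(1,\ldots,1)$, and by Lemma \ref{L:factor} the solution is $\Lambda(\Ba)$. The holomorphic map $\Ba\mapsto K(\Lambda(\Ba),\Ba)$ thus vanishes on an open subset of the convex set $\D^n$, hence everywhere.

If $\Ba\in\Omega^n$, then $T_{\Ba}$ is positive and invertible, so $\Lambda(\Ba)\in\Omega$. The minimum of $\langle T_{\Ba}F,F\rangle$ subject to $\iota^*F=v$ is attained at $F=T_{\Ba}^{-1}\iota\Lambda(\Ba)v$, which gives (\ref{E:shorted}).
\end{proof}

\begin{remark}
Equation (\ref{E:accretive}) is preserved when $x$ and all $a_j$ are inverted. Hence also $\Lambda(\Ba)=\iota^*(\sum_jQ_j\otimes a_j^{-1})^{-1}\iota$, which identifies the $Q_j$ as operator weights for the Karcher mean in the sense of \cite{Na}. If $\kappa=\max_j\|1-a_j\|<1$, which for positive tuples can be arranged by scaling, the Neumann series gives
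$$\Lambda(\Ba)^{-1}=\sum_{k=0}^\infty\ \sum_{j_1,\ldots,j_k}\langle Q_{j_1}\cdots Q_{j_k}1,1\rangle\,(1-a_{j_1})\cdots(1-a_{j_k}),$$
and the term of degree $k$ has norm at most $\kappa^k$.
\end{remark}

\section{The Karcher Equation for Norms: Uniqueness}
We return to a Banach space $E$. From now on tensor products are algebraic, so an element of $H^2\otimes E$ takes its values in a finite-dimensional subspace. For $\mu=\sum_{j=1}^nw_j\delta_{p_j}$ let $S(\mu)(x)$ denote the right side of (\ref{E:main}). This is a seminorm bounded by $\max_jp_j$, and it dominates every norm lying below all the $p_j$. Thus $S(\mu)\in\N$.

\begin{lemma}\label{L:szego}
$S(\mu)(x)$ is also the infimum of each of
$$\exp\Ex\log p_J(F),\qquad\Ex\,p_J(F),\qquad(\Ex\,p_J(F)^2)^{1/2}$$
over $F\in H^\infty\otimes E$ with $\Ex F=x$. In the last case one may allow $F\in H^2\otimes E$.
\end{lemma}

\begin{proof}
The three quantities increase from left to right and are at most $\esssup p_J(F)$. Given $F$ and $\ve>0$, put $u=\log(p_J(F)+\ve)$. By Lemma \ref{L:hardy} there is $g\in H^\infty$ with $|g|=e^{\Ex u-u}$ and $\Ex g=1$. Then $\Ex(gF)=x$ and $p_J(gF)\le e^{\Ex u}$. Now let $\ve\to0$. The last assertion follows from the density of $H^\infty$ in $H^2$.
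\end{proof}

We shall twice use the following smoothing. Let $p$ be a subsolution for $\mu$, let $V\subseteq E$ be a finite-dimensional subspace with a Euclidean norm $|\cdot|$, and let $\rho$ be a smooth, even, compactly supported probability density on $V$. For $x\in V$ and $0\le t\le1$ put
\begin{equation}\label{E:smooth}
u_j(t,x)=\int_V(p\#_tp_j)(x+v)\rho(v)\,dv,\qquad u(x)=u_j(0,x).
\end{equation}
These functions are convex and smooth in $x$, and convex in $t$. By (\ref{E:sub}) and the arithmetic-geometric mean inequality,
\begin{equation}\label{E:kirchhoff}
\sum_jw_ju_j(t,x)\ge u(x).
\end{equation}
Since $d(p,p\#_tp_j)\le t\,d(p,p_j)$ and derivatives can be placed on $\rho$, each bounded subset of $V$ has a constant $C$ such that
\begin{equation}\label{E:gradient}
|\nabla_xu_j(t,x)-\nabla u(x)|\le Ct
\end{equation}
on that subset. Here gradients refer to the real Euclidean structure of $V$.

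\begin{lemma}\label{L:compare}
On every Banach space, $\Lambda(\mu)\le S(\mu)$.
\end{lemma}

\begin{proof}
Let $p=\Lambda(\mu)$ and $F\in H^\infty\otimes V$ with $V$ finite-dimensional. We must show that $p(\Ex F)\le\Ex\,p_J(F)$. Let $F_t=\Ex(F\,|\,\mathcal{G}_t)$, a bounded continuous martingale driven by $Z$, and put $U_t=u_{J_t}(R_t,F_t)$ for $t\le\tau$.

Fix $0<\delta<1$ and let $\sigma_0=0$. If $\sigma_k<\tau$, let $\sigma_k'$ be the first time after $\sigma_k$ at which $R=\delta$, and let $\sigma_{k+1}$ be the first time after $\sigma_k'$ at which $R\in\{0,1\}$. If $\sigma_k=\tau$, put $\sigma'_k=\sigma_{k+1}=\tau$. The event $\{\sigma_k<\tau\}$ has probability $(1-\delta)^k$. We work on this event.

Between $\sigma_k'$ and $\sigma_{k+1}$ the process stays on one ray $j$, and $\zeta_t=R_t+i(\gamma_t-\gamma_{\sigma_k'})$ satisfies $d\zeta=dZ$. If $g$ is a test function for $(p,p_j)$ and $v\in V$, then $g(\zeta_t)(F_t+v)$ is a bounded martingale on this interval, because $[Z,Z]=0$. By the first part of (\ref{E:test}),
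$$|g(\delta)(F_{\sigma'_k}+v)|\le\Ex\big((p\#_{R_{\sigma_{k+1}}}p_j)(F_{\sigma_{k+1}}+v)\,\big|\,\mathcal{G}_{\sigma_k'}\big).$$
Take the supremum over countably many $g$ and integrate against $\rho$. This gives
\begin{equation}\label{E:page}
\Ex(U_{\sigma_{k+1}}-U_{\sigma_k'})\ge0.
\end{equation}

For the interval from $\sigma_k$ to $\sigma_k'$, write $x=F_{\sigma_k}$, $\Delta_k=F_{\sigma'_k}-F_{\sigma_k}$ and $j=J_{\sigma_k'}$. Convexity and (\ref{E:gradient}) give
$$U_{\sigma_k'}-U_{\sigma_k}\ge\big(u_j(\delta,x)-u(x)\big)+\nabla u(x)\cdot\Delta_k-C\delta|\Delta_k|.$$
Given $\mathcal{G}_{\sigma_k}$, the first term has nonnegative mean by (W2) and (\ref{E:kirchhoff}), and the second has mean zero. The increments $\Delta_k$ are orthogonal and vanish when $\sigma_k=\tau$. By the Cauchy--Schwarz inequality,
$$\sum_k\Ex|\Delta_k|\le\Big(\sum_k(1-\delta)^k\Big)^{1/2}\Big(\sum_k\Ex|\Delta_k|^2\Big)^{1/2}\le\delta^{-1/2}(\Ex|F|^2)^{1/2}.$$
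Since $U$ is bounded and $\sigma_k=\tau$ eventually, summing these estimates and (\ref{E:page}) yields
$$\Ex U_\tau-U_0\ge-C\delta^{1/2}(\Ex|F|^2)^{1/2}.$$
Let $\delta\to0$. Together with Jensen's inequality we get $u(\Ex F)\le\Ex\,u_J(1,F_\tau)\le\Ex\,u_J(1,F)$. Finally shrink the support of $\rho$ to the origin.
\end{proof}

\begin{definition}
A Banach space $E$ is \emph{admissible} if $E^*$ has the Radon--Nikodym property and, in addition, $E^*$ has either the approximation property or nontrivial type.
\end{definition}

Admissibility does not depend on the choice of an equivalent norm. Every superreflexive space is admissible, in particular every uniformly convex space. So is every reflexive space with the approximation property, as are $c_0$ and the compact operators on a Hilbert space.

\begin{lemma}\label{L:dual}
If $E$ is admissible, then $S(\mu^*)\le S(\mu)^*$.
\end{lemma}

\begin{proof}
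Let $y\in E^*$ with $S(\mu)^*(y)=1$. By Lemma \ref{L:szego}, $|y(\Ex F)|\le(\Ex\,p_J(F)^2)^{1/2}$ for $F\in H^2\otimes E$. Extend the functional $F\mapsto y(\Ex F)$ to the Bochner space $L^2(E)$ with the same bound. Since $E^*$ has the Radon--Nikodym property, the extension has the form $F\mapsto\Ex\,G(F)$ with $G\in L^2(E^*)$ and $\Ex\,p_J^*(G)^2\le1$ \cite[Section IV.1]{DU}.

Testing on $F=fx$ shows that $\Ex G=y$ and that $\Ex(fG)=0$ for all $f\in H_0^2$. By Proposition \ref{P:density} of the appendix, $G$ is the limit in $L^2(E^*)$ of a sequence $G_m\in H^2\otimes E^*$. After adding constants that tend to zero, we have $\Ex G_m=y$. Lemma \ref{L:szego} now gives $S(\mu^*)(y)\le1$.
\end{proof}

\begin{theorem}\label{T:main}
Let $E$ be a Banach space.
\begin{enumerate}
\item If $E$ is admissible, then for every $\mu\in\Pro^1(\N)$ the Karcher equation has exactly one solution, namely $\Lambda(\mu)$, and $\Lambda(\mu^*)=\Lambda(\mu)^*$.
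\item For arbitrary $E$ and $\mu=\sum_jw_j\delta_{p_j}$, the Karcher mean is given by the Szeg\H{o} formula (\ref{E:main}). Moreover $\Lambda(\mu)(x)=\inf_V\Lambda(\mu|_V)(x)$, where $V$ runs over the finite-dimensional subspaces containing $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For finitely supported $\mu$ we have
\begin{equation}\label{E:chain}
\Lambda(\mu^*)\le S(\mu^*)\le S(\mu)^*\le\Lambda(\mu)^*\le\Lambda(\mu^*).
\end{equation}
The four inequalities come, in order, from Lemma \ref{L:compare} on $E^*$, Lemma \ref{L:dual}, Lemma \ref{L:compare} on $E$, and Theorem \ref{T:exist}. So all the terms are equal. By contractivity and density, $\Lambda(\mu^*)=\Lambda(\mu)^*$ for all $\mu\in\Pro^1(\N)$. If $p$ is any solution, then $p\le\Lambda(\mu)$ and $p^*\le\Lambda(\mu^*)=\Lambda(\mu)^*$. Hence $p=\Lambda(\mu)$.

(2) Put $p=S(\mu)$. Finite-dimensional spaces are admissible, so (\ref{E:chain}) shows that $p_V:=S(\mu|_V)$ equals $\Lambda(\mu|_V)$. By the definition of $S$, the norms $p_V$ decrease to $p$ as $V$ increases. By Dini's theorem the convergence is uniform on bounded subsets of each finite-dimensional subspace.

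Fix $x\ne0$ and $0<t<1$, and take any $f_j\in\mathcal{F}(E)$ with $f_j(t)=x$. If $V$ contains the ranges of the $f_j$, then (\ref{E:sub}) on $V$ gives
$$p(x)\le p_V(x)\le\prod_j\|f_j\|_{p_V,p_j}^{w_j}.$$
Let $V$ increase and then take the infimum over the $f_j$. We obtain $p(x)\le\prod_j(p\#_tp_j)(x)^{w_j}$. Thus $p$ is a subsolution, so $p\le\Lambda(\mu)$. The reverse inequality is Lemma \ref{L:compare}.
\end{proof}

\section{The law of large numbers}
The \emph{inductive means} of a sequence $q_1,q_2,\ldots$ in $\N$ are
$$s_1=q_1,\qquad s_k=s_{k-1}\#_{1/k}\,q_k.$$
By Proposition \ref{P:cal}(3), the $s_k^*$ are the inductive means of the $q_k^*$. By (\ref{E:conical}) and induction, two sequences satisfy
\begin{equation}\label{E:indlip}
d(s_k,s_k')\le\frac1k\sum_{l=1}^kd(q_l,q_l').
\end{equation}
In the next two lemmas we assume that $q_k=p_{j_k}$ with $j_k\in\{1,\ldots,n\}$, that each index $j$ has a limiting frequency $w_j$, and that $\mu=\sum_jw_j\delta_{p_j}$. The first proof is a discrete form of the perturbed test function method of Evans \cite{Ev}.

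\begin{lemma}\label{L:finite}
If $E$ is finite-dimensional, then $d(s_k,\Lambda(\mu))\to0$.
\end{lemma}

\begin{proof}
We show that every subsolution $p$ satisfies $p\le(1+o(1))s_k$. The lemma follows by applying this to $\Lambda(\mu)$ and to its dual norm.

Take $V=E$ in (\ref{E:smooth}). By monotonicity, a closed Euclidean ball $K$ about the origin that contains the unit balls of the $p_j$ also contains those of all $s_k$. Let $\|\cdot\|_K$ be the supremum norm on $K$, and fix $\ve>0$. Choose $\rho$ so that $u_j(1,\cdot)\le p_j+\ve$, and choose $\eta>0$ so that $\eta|x|^2\le\ve$ on $K$.

The right derivative $D_j=\partial_tu_j(0,\cdot)$ is smooth, being the convolution of $\rho$ with the locally bounded function $p\log_pp_j$. We have $u_j(t,\cdot)\ge u+tD_j$ by convexity, and $D:=\sum_jw_jD_j\ge0$ by (\ref{E:kirchhoff}). The functions
$$\psi_k=\frac1k\sum_{l=1}^kD_{j_l}-D$$
tend to zero in $C^2(K)$. Hence $\chi_k(x)=\eta|x|^2+\psi_k(x)$ is convex on $K$ for large $k$. Put
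$$m_k=\sup\{u(x)+\chi_k(x):s_k(x)<1\}.$$

Let $k$ be large, $t=1/k$, $j=j_k$, and $s_k(x)<1$. Choose $f\in\mathcal{F}(E)$ with $f(t)=x$ and $\|f\|_{s_{k-1},p_j}<1$. The harmonic measure $\omega$ of the point $t$ gives the two boundary lines of the strip the masses $1-t$ and $t$. By (\ref{E:test}) and the convexity of $\chi_{k-1}$,
\begin{align*}
u_j(t,x)+\chi_{k-1}(x)&\le\int\big(u_j(\re z,f(z))+\chi_{k-1}(f(z))\big)\,d\omega(z)\\
&\le(1-t)m_{k-1}+t(1+2\ve+\|\psi_{k-1}\|_K).
\end{align*}
Since $\chi_k-\chi_{k-1}=t(D_j-D-\psi_{k-1})$, we also have
$$u(x)+\chi_k(x)\le u_j(t,x)+\chi_{k-1}(x)+t\|\psi_{k-1}\|_K.$$
Therefore $km_k\le(k-1)m_{k-1}+1+2\ve+2\|\psi_{k-1}\|_K$, and so $\limsup m_k\le1+2\ve$. Finally $p\le u$ by Jensen's inequality. Hence $p(x)\le m_k+\|\psi_k\|_K$ whenever $s_k(x)<1$, which proves the claim.
\end{proof}

\begin{lemma}\label{L:infinite}
If $E$ is admissible, then $s_k(x)\to\Lambda(\mu)(x)$ for every $x$. If $E$ is superreflexive, then $d(s_k,\Lambda(\mu))\to0$.
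\end{lemma}

\begin{proof}
Let $s_k^V$ be the inductive means computed in a finite-dimensional subspace $V$. Then $s_k\le s_k^V$ on $V$. By Lemma \ref{L:finite} and Theorem \ref{T:main}(2), it follows that $\limsup s_k(x)\le\Lambda(\mu)(x)$ in any Banach space. Choose $y$ with $\Lambda(\mu)^*(y)=1$ and $y(x)=\Lambda(\mu)(x)$. The same bound on $E^*$, together with self-duality, gives $\limsup s_k^*(y)\le1$. Since $s_k(x)\ge y(x)/s_k^*(y)$, the first assertion follows.

Now let $E$ be superreflexive. Let $\widetilde E$ be its ultrapower along a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$, and denote ultrapowers of norms by a tilde. Then $\widetilde E$ is superreflexive, and the dual of $(\widetilde E,\widetilde p\,)$ is the ultrapower of $(E^*,p^*)$ \cite{He}. Put $\widetilde\mu=\sum_jw_j\delta_{\widetilde p_j}$.

Let $0\ne\widetilde x=(x_m)$ lie in a finite-dimensional subspace $V\subseteq\widetilde E$. Choosing representatives for a basis of $V$ that contains $\widetilde x$, we obtain linear maps $\Phi_m:V\to E$ with
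\begin{equation}\label{E:lift}
\Phi_m\widetilde x=x_m,\qquad p_j\circ\Phi_m\le\alpha_m\widetilde p_j\ \text{ for all }j,\qquad\lim_{\mathcal U}\alpha_m=1.
\end{equation}
Applying $\Phi_m$ to the functions in (\ref{E:main}) shows that $\widetilde{\Lambda(\mu)}\le\Lambda(\widetilde\mu)$. The same holds for $\mu^*$. By self-duality on $E$ and on $\widetilde E$, we conclude that $\widetilde{\Lambda(\mu)}=\Lambda(\widetilde\mu)$.

Suppose that $\Lambda(\mu)(x_m)=1$ and $s_{k_m}(x_m)\ge c>1$, with $k_m\to\infty$. Then $\Lambda(\widetilde\mu)(\widetilde x)=1$, so some finite-dimensional $V\ni\widetilde x$ has $\Lambda(\widetilde\mu|_V)(\widetilde x)<c$. By (\ref{E:lift}), Proposition \ref{P:cal}(1) and Lemma \ref{L:finite},
$$c\le\lim_{\mathcal U}s_{k_m}(x_m)\le\lim_{\mathcal U}\alpha_ms^V_{k_m}(\widetilde x)=\Lambda(\widetilde\mu|_V)(\widetilde x)<c.$$
This contradiction shows that $s_k\le(1+o(1))\Lambda(\mu)$. The same estimate on $E^*$ gives the opposite bound.
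\end{proof}

\begin{theorem}\label{T:lln}
Let $E$ be admissible, and let $(q_k)$ be a stationary ergodic sequence of random norms with law $\mu\in\Pro^1(\N)$. Almost surely the inductive means converge to $\Lambda(\mu)$ at every point of $E$. If $E$ is superreflexive, they converge almost surely in the Thompson metric.
\end{theorem}

\begin{proof}
For each $m$ choose a Borel map $\pi_m:\N\to\N$ with finite range and $\int d(q,\pi_mq)\,d\mu<1/m$; see the appendix of \cite{La}. Let $\mu_m$ be the pushforward of $\mu$ under $\pi_m$. Then $d(\Lambda(\mu),\Lambda(\mu_m))<1/m$. By Birkhoff's theorem, almost surely and for all $m$, the sequence $(\pi_mq_k)_k$ has the frequencies prescribed by $\mu_m$, and the averages of $d(q_k,\pi_mq_k)$ converge to a limit below $1/m$. Now apply Lemma \ref{L:infinite} and (\ref{E:indlip}), and let $m\to\infty$.
\end{proof}

\section{Properties of the Karcher mean of norms}
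For fixed weights we write $\Lambda(p_j)$ for $\Lambda(\sum_jw_j\delta_{p_j})$.

\begin{theorem}\label{T:props}
The Karcher mean of norms has the following properties. Only (P6) requires admissibility.
\begin{itemize}
\item[(P1)] $($Consistency with Calder\'on's method$)$ $\Lambda((1-t)\delta_p+t\delta_q)=p\#_tq$.
\item[(P2)] $($Rearrangement invariance$)$ The infimum (\ref{E:main}) is unchanged if the pairs $(w_j,p_j)$ are permuted, or if a weight is split among copies of its norm.
\item[(P3)] $($Interpolation$)$ Let $E_1,\ldots,E_m,E$ each carry $n$ equivalent norms. If a multilinear map $\Phi:E_1\times\cdots\times E_m\to E$ has norm at most $M_j$ for the $j$-th norms, then it has norm at most $\prod_jM_j^{w_j}$ for their Karcher means. In particular $\Lambda$ is monotone, jointly homogeneous, and invariant under linear isomorphisms.
\item[(P4)] $($Joint concavity$)$ $\Lambda(p_j+p_j')\ge\Lambda(p_j)+\Lambda(p_j')$.
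\item[(P5)] $($Reiteration$)$ If $p=\Lambda(p_j)$, then $\Lambda(p\#_tp_j)=p$ for $0\le t\le1$.
\item[(P6)] $($Self-duality$)$ $\Lambda(p_j^*)=\Lambda(p_j)^*$ if $E$ is admissible.
\item[(P7)] $($Hilbert spaces$)$ $\Lambda(p_{a_j})=p_{\Lambda(\Ba)}$ for positive invertible operators $a_j$.
\item[(P8)] $($Lebesgue spaces$)$ On $\mathbb{C}^N$ the mean of the $\ell^{r_j}$-norms is the $\ell^r$-norm, where $1/r=\sum_jw_j/r_j$.
\end{itemize}
\end{theorem}

\begin{proof}
(P1) Put $p'=p\#_tq$. Then $p'\#_sp=p\#_{(1-s)t}\,q$ and $p'\#_sq=p\#_{(1-s)t+s}\,q$, and the weighted average of the two parameters is $t$. By logarithmic convexity $p'$ is a subsolution, and likewise so is its dual. Uniqueness proves (P1) in finite dimensions. In general both sides are infima of their values on finite-dimensional subspaces.

(P2) By Theorem \ref{T:main}(2) the infimum depends only on the measure $\sum_jw_j\delta_{p_j}$.

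(P3) If $F_l\in H^\infty\otimes E_l$ has mean $x_l$, then by Lemma \ref{L:hardy}(2) the function $\Phi(F_1,\ldots,F_m)$ lies in $H^\infty\otimes E$ and has mean $\Phi(x_1,\ldots,x_m)$. Apply the logarithmic formula of Lemma \ref{L:szego}.

(P4) This follows from the formula with $\Ex\,p_J(F)$ in Lemma \ref{L:szego}.

(P5) and (P6) are contained in Lemma \ref{L:reit} and Theorem \ref{T:main}. Property (P7) follows from Example \ref{Ex:hilbert}, Theorem \ref{T:cstar} and uniqueness.

(P8) We may assume $1<r<\infty$, since otherwise all $r_j$ are equal. Let $\|x\|_r=1$. For each nonzero coordinate $x_l$, Lemma \ref{L:hardy}(3) gives $F_l\in H^\infty$ with $|F_l|=|x_l|^{r/r_J}$ and $\Ex F_l=x_l$. Put $F_l=0$ otherwise. Then $\|F\|_{r_J}=1$, so the mean is at most the $\ell^r$-norm. The same bound for the conjugate exponents and (P6) give equality.
\end{proof}

The two inequalities in the next statement hold for every interpolation method that satisfies (P3) for linear maps, as one sees by interpolating maps $\mathbb{C}\to E$ and $E\to\mathbb{C}$. So on admissible spaces the Karcher mean is the only such method that is compatible with Calder\'on's under reiteration.

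\begin{corollary}
Let $E$ be admissible. The Karcher mean is the only map $M:\N^n\to\N$ that satisfies (P5) together with
$$M(p_j)\le\prod_jp_j^{w_j}\qquad\text{and}\qquad M(p_j)^*\le\prod_j(p_j^*)^{w_j}.$$
\end{corollary}

\begin{proof}
Let $p=M(p_j)=M(p\#_tp_j)$. Applied to the tuple $(p\#_tp_j)$, the two inequalities are (\ref{E:sub}) for $p$ and for $p^*$. So $p$ solves the Karcher equation.
\end{proof}

\begin{remark}
Formula (\ref{E:main}) also makes sense on the intersection of any compatible $n$-tuple of Banach spaces, whose norms $p_j$ need not be equivalent. There it is the decreasing limit of $\Lambda(p_j+\ve\sum_lp_l)$ as $\ve\downarrow0$, and (P2)--(P4) remain valid. We do not claim self-duality in that generality.
\end{remark}

\section{Appendix}
We prove the approximation result used in Lemma \ref{L:dual}. For a Banach space $X$ let
$$H^2(X)=\{G\in L^2(X):\Ex(fG)=0\text{ for all }f\in H_0^2\},$$
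and let $\mathcal{M}$ be the closure of $H^2\otimes X$ in $L^2(X)$. On the circle the corresponding spaces agree by Fej\'er's theorem. Here we can reduce to Fej\'er's theorem after discarding most of the excursions of $W$, and we then restore them by analytic continuation. The tool for the second step is the following theorem of Pisier \cite[Section 1]{Pi}.

\begin{theorem}\label{T:pisier}
Let $Y$ be a Banach space of nontrivial type. There are $\phi>0$ and $C<\infty$ such that, for every finite family of commuting contractive projections $\pi_c$ on $Y$,
$$\Big\|\prod_c\big(\pi_c+e^{-z}(1-\pi_c)\big)\Big\|\le C\qquad\text{whenever }|\arg z|<\phi.$$
\end{theorem}

Each excursion of $W$ from the vertex has a \emph{label} $(\ell,j)$, consisting of its local time and its ray. Record with it the path of $R$ and the increments of $\gamma$ during the excursion. By It\^o's excursion theory \cite[Chapter XII]{RY} these data form a Poisson point process. It generates $\mathcal{G}_\infty$, because the time spent at the vertex is null.

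For a Borel set $A$ of labels, let $\mathcal{G}_A$ be generated by the excursions labelled in $A$, and let $\Ex_A$ be the conditional expectation given $\mathcal{G}_A$. In the chaos decomposition of $L^2$ \cite[Chapter 18]{LaP}, the operator $\Ex_A$ multiplies a kernel of order $m$ by $\prod_{i=1}^m1_A(\ell_i,j_i)$. For $0<\eta\le1$ let $N_\eta$ be the operator that multiplies the $m$-th chaos by $\eta^m$.

We shall repeatedly use one observation. Averages of conditional expectations are contractions on $L^2(X)$. Since $L^2\otimes X$ is dense, strong convergence of such operators on $L^2$ implies strong convergence on $L^2(X)$.

For $\ve>0$ call the sets $[k\ve,(k+1)\ve)\times\{j\}$ \emph{cells}. A union of cells is \emph{thin} if it contains infinitely many cells, but at most one for each $k$.

\begin{lemma}\label{L:thin}
If $A$ is thin and $G\in H^2(X)$, then $\Ex_AG\in\mathcal{M}$.
\end{lemma}

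\begin{proof}
The conformal local martingale $Z^A_t=\int_0^t1_A(L_s,J_s)\,dZ_s$ has infinite quadratic variation, so it is a time change of a complex Brownian motion $B$. By (W1),
$$\re Z_t^A=R_t1_A(L_t,J_t)-\lambda(L_t),\qquad\lambda(\ell)=\sum_jw_j\int_0^\ell1_A(s,j)\,ds.$$
Thus the excursions labelled in $A$ are exactly the pieces of $B$ on which $\re B$ exceeds its running minimum. Since $A$ is thin, the level $-\lambda(\ell)$ of that minimum almost surely determines the label $(\ell,j)$. Conversely, $B$ is recovered from these pieces. Hence $B$ generates $\mathcal{G}_A$.

Fix $r>0$. Let $t_0=0$, let $t_k$ be the first time after $t_{k-1}$ at which $|B-B_{t_{k-1}}|=r$, and put $\theta_k=(B_{t_k}-B_{t_{k-1}})/r$. The $\theta_k$ are independent and uniform on the circle. For bounded Borel $h$ and $m\ge1$, It\^o's formula represents $h(\theta_1,\ldots,\theta_{k-1})\theta_k^m$ as an integral against $dZ^A$. So this function belongs to $H^2_0$.

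Put $G_k=\Ex(G\,|\,\theta_1,\ldots,\theta_k)$. By the preceding paragraph its Fourier coefficients of negative index in $\theta_k$ vanish, and the coefficient of index zero is $G_{k-1}$. By Fej\'er's theorem, $G_k-G_{k-1}$ is a limit of finite sums of terms $h(\theta_1,\ldots,\theta_{k-1})\theta_k^mx$ with $m\ge1$ and $x\in X$. Hence every $G_k$ lies in $\mathcal{M}$, and so does the limit $\Ex(G\,|\,\theta_1,\theta_2,\ldots)$.

The $\theta_k$ are $\mathcal{G}_A$-measurable, and $r\sum_{k\le2t/r^2}\theta_k\to B_t$ in probability as $r\to0$. It follows that the conditional expectations given $(\theta_k)$ converge strongly to $\Ex_A$. Thus $\Ex_AG\in\mathcal{M}$.
\end{proof}

\begin{proposition}\label{P:density}
If $E$ is admissible and $X=E^*$, then $H^2\otimes X$ is dense in $H^2(X)$.
\end{proposition}

\begin{proof}
Let $G\in H^2(X)$. Suppose first that $X$ has the approximation property. As a dual space with the Radon--Nikodym property, it then has the metric approximation property \cite[Section VIII.4]{DU}. Choose finite rank contractions $\Phi_m$ that converge to the identity on the separable essential range of $G$. Then $\Phi_mG\in H^2\otimes X$ by Lemma \ref{L:hardy}(1), and $\Phi_mG\to G$ by dominated convergence.

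Now suppose that $X$, and hence $L^2(X)$, has nontrivial type. Let $0<\eta\le1/n$. Form a random set $A$ as follows: independently for each $k$, select at most one of the $n$ cells with index $k$, each with probability $\eta$. Almost surely $A$ is thin, so the average of $\Ex_AG$ over $A$ lies in $\mathcal{M}$ by Lemma \ref{L:thin}. The averaged operator multiplies a kernel of order $m$ by the probability that $A$ contains all $m$ labels. If $\ell_1,\ldots,\ell_m$ are distinct, as they are almost everywhere, this probability equals $\eta^m$ for small $\ve$. The averaged operators therefore converge strongly to $N_\eta$ as $\ve\to0$, and
\begin{equation}\label{E:smalleta}
N_\eta G\in\mathcal{M}\qquad(0<\eta\le1/n).
\end{equation}

For a cell $c$ let $\pi_c$ be the conditional expectation given all excursions labelled outside $c$. These are commuting contractive projections on $L^2(X)$. Let $\Pi_\ve(z)$ be the product in Theorem \ref{T:pisier}, taken over the cells with $k\le\ve^{-2}$. For real $t>0$, the operator $\Pi_\ve(t)$ is an average of conditional expectations. It multiplies a kernel by $e^{-t\nu}$, where $\nu$ is the number of those cells that contain one of its labels. Hence $\Pi_\ve(t)\to N_{e^{-t}}$ strongly as $\ve\to0$. In particular each $N_\eta$ is a contraction on $L^2(X)$, and so $N_\eta G\to G$ as $\eta\to1$.

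Let $\Psi$ be a continuous linear functional on $L^2(X)$ that vanishes on $\mathcal{M}$. By Theorem \ref{T:pisier} the holomorphic functions $z\mapsto\Psi(\Pi_\ve(z)G)$ are uniformly bounded on a sector. By Vitali's theorem their limit $t\mapsto\Psi(N_{e^{-t}}G)$ is real analytic on $(0,\infty)$. It vanishes for $t>\log n$ by (\ref{E:smalleta}), hence for all $t>0$. Letting $t\to0$ gives $\Psi(G)=0$. By the Hahn--Banach theorem, $G\in\mathcal{M}$.
\end{proof}

\end{document}
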